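\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}

\title{The sharp exponent in the reverse Kohler-Jobin inequality\\ in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the product $\lambda(\Omega)T(\Omega)^q$ of the first Dirichlet eigenvalue and a power of the torsional rigidity, among all bounded open sets of $\R^N$ with given measure. For $N$ large we prove that the ball is a maximizer if and only if $q\ge q_N$, where $q_N$ is explicit. In every dimension we show that $q_N$ is the exact threshold for the local maximality of the ball. We also prove, for every $N\ge2$ and $1<p<+\infty$, a reverse Kohler-Jobin inequality with an explicit exponent for the anisotropic $p$-Laplacian. The sharp results rest on an integral estimate for a $\mathcal P$-function, which requires no assumption on the boundary.

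\medskip
\noindent\textsc{Keywords:} Dirichlet eigenvalues, torsional rigidity, isoperimetric inequalities, $\mathcal P$-function

\medskip
\noindent\textsc{MSC 2020:} 35P15, 35P30, 49Q10
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded open set, let $1<p<+\infty$, and let $F$ be a smooth, uniformly convex norm. The first Dirichlet eigenvalue and the torsional rigidity of the anisotropic $p$-Laplacian are given by
\[
\lambda_F(p,\Omega)=\min_{\psi}\frac{\int_\Omega F(\nabla\psi)^p\,dx}{\int_\Omega|\psi|^p\,dx},
\qquad
T_F(p,\Omega)^{p-1}=\max_{\psi}\frac{\left(\int_\Omega|\psi|\,dx\right)^p}{\int_\Omega F(\nabla\psi)^p\,dx},
\]
where $\psi\in W^{1,p}_0(\Omega)\setminus\{0\}$. When $p=2$ and $F$ is the Euclidean norm, we drop $F$ and $p$ from the notation.

Della Pietra, di Blasio and Gavitone \cite{ddg} used a $\mathcal P$-function to estimate two functionals on domains with nonnegative anisotropic mean curvature. The first is $\lambda_F(p,\Omega)M_{v_\Omega}^{p-1}$, where $M_{v_\Omega}$ is the maximum of the torsion function. The second is the efficiency ratio of a first eigenfunction $u$,
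\[
E_F(p,\Omega)=\frac{\|u\|_{p-1}}{|\Omega|^{\frac1{p-1}}\|u\|_\infty}.
\]
They also pointed out the link with the product of eigenvalue and torsional rigidity. Here we look for optimal upper bounds on such products, with no geometric assumption on $\Omega$. The answer turns out to be expressed by the values of these two functionals on the ball.

Among sets of given measure the ball minimizes $\lambda$ and maximizes $T$, so the two factors of $\lambda(\Omega)T(\Omega)^q$ compete. Kohler-Jobin proved that the ball is a minimizer for $0\le q\le\frac2{N+2}$ (see \cite{kj}, and \cite{br} for the general case). For $q=1$ one has P\'olya's inequality $\lambda T\le|\Omega|$ \cite{ps}, which is sharp \cite{bfnt}; for planar convex sets see \cite{deng}. The whole range of $q$ is studied in \cite{bbp,lz}, and in \cite{bbpr} for the $p$-Laplacian. Van den Berg, Buttazzo and Pratelli \cite{bbp} asked whether the ball is a \emph{maximizer} for large $q$. After partial results in \cite{bbg}, this reverse Kohler-Jobin inequality was proved by Bucur, Lamboley, Nahon and Prunier \cite{blnp}. Their proof uses the regularity theory of vectorial free boundary problems and does not provide a value of $q$.

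Our main result identifies the optimal exponent in high dimensions. Let $B$ be the unit ball and set
\begin{equation}\label{qN}
q_N:=\frac{2}{(N+2)\big(E(B)\,\lambda(B)\,M_{v_B}\big)^2}.
\end{equation}
For example $q_2=1.283\ldots$ and $q_3=8/5$, and $q_N$ grows exponentially with $N$. We prove that there is $N_0$ such that, for $N\ge N_0$,
\begin{equation}\label{maini}
\lambda(\Omega)\,T(\Omega)^{q_N}\le\lambda(B)\,T(B)^{q_N}\qquad\text{whenever }|\Omega|=|B|.
\end{equation}
The exponent $q_N$ cannot be lowered in any dimension. Indeed, for every $N\ge2$ we show that
\begin{equation}\label{slopei}
\limsup_{\substack{|\Omega|=|B|\\ T(\Omega)\uparrow T(B)}}\ \frac{\lambda(\Omega)/\lambda(B)-1}{1-T(\Omega)/T(B)}=q_N .
\end{equation}
This gives the slope, at the ball, of the upper boundary of the Blaschke--Santal\'o diagram of $(T,\lambda)$ for open sets. It is attained by drilling a small hole at the centre of $B$.

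Our last result holds for all $N$, $p$ and $F$. If $\W$ is the Wulff shape of $F$, $|\Omega|=|\W|$ and $p'=\frac p{p-1}$, then
\begin{equation}\label{anisoi}
\lambda_F(p,\Omega)\,T_F(p,\Omega)^{\bar q}\le\lambda_F(p,\W)\,T_F(p,\W)^{\bar q},
\qquad
\bar q:=\frac{p}{(N+p')\,E_F(p,\W)^p}.
\end{equation}
To our knowledge, no reverse Kohler-Jobin inequality was known for nonlinear operators, and no explicit exponent was known for the Laplacian.

We do not prove \eqref{maini} in low dimensions, and the value of $N_0$ given by our argument is very large. For $N<N_0$, \eqref{slopei} and \eqref{anisoi} place the optimal exponent between $q_N$ and $\bar q$. In the plane it lies between $1.28$ and $2.69$.

The idea behind \eqref{maini} is to separate the two ways in which a set can differ from a ball. We fill the holes of $\Omega$ and obtain a larger set $G$. The effect of the holes is estimated with the exact constant. The remaining errors depend on the shape of $G$, and the $\mathcal P$-function of $G$ controls them linearly in terms of $T(B)-T(G)$.

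Section 2 collects notation and known facts. In Section 3 we prove \eqref{anisoi}. Section 4 contains the estimates on the $\mathcal P$-function and the construction of $G$. In Section 5 we prove \eqref{maini} and \eqref{slopei}, and we discuss optimality.

\section{Notation and preliminaries}

The norm $F$ is of class $C^2$ outside the origin, and the Hessian of $F^2$ is positive definite there. We denote by $F^o$ the dual norm, and we set
\[
\W=\{F^o<1\},\qquad \kappa_N=|\W|,\qquad n=N+p'.
\]
Open sets are nonempty, and functions in $W_0^{1,p}$ are extended by zero. By scaling, it is enough to consider sets with $|\Omega|=\kappa_N$. For such sets we define
\[
\delta(\Omega)=1-\frac{T_F(p,\Omega)}{T_F(p,\W)} .
\]

\subsection{The torsion function}

The torsion function $v=v_\Omega\in W^{1,p}_0(\Omega)$ solves $-\dive\big(F^{p-1}(\nabla v)F_\xi(\nabla v)\big)=1$. It is positive and bounded, it increases with $\Omega$, and $T_F(p,\Omega)=\int_\Omega v\,dx$. In particular
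\[
v_\W=\frac{N^{1-p'}}{p'}\big(1-(F^o)^{p'}\big),\qquad T_F(p,\W)=\frac{\kappa_NN^{1-p'}}{n}.
\]
Let $\mu(t)=|\{v>t\}|=\kappa_Nr(t)^N$. Testing the equation with a function of $v$ gives
\begin{equation}\label{level}
\int_\Omega\psi(v)F(\nabla v)^p\,dx=\int_0^{\infty}\psi(t)\mu(t)\,dt
\end{equation}
for every continuous $\psi$. Talenti's differential inequality \cite{ta,aflt} states that
\[
1\le (r(t)/N)^{p'-1}\,(-r'(t))\qquad\text{for a.e. }t\in(0,\sup v).
\]
If $|\Omega|=\kappa_N$, we integrate it with the weights $1$ and $\mu$ and find
\begin{equation}\label{talenti}
\mu(t)\le|\{v_\W>t\}|,\qquad \int_0^t\mu\le T_F(p,\W)\big(1-r(t)^n\big).
\end{equation}
Hence $0\le\delta(\Omega)<1$, which is the Saint-Venant inequality. It is well known that $\delta(\Omega)=0$ only if $\Omega$ is a translate of $\W$, up to a negligible set.

\subsection{The first eigenfunction of the Wulff shape}

Let $\Lambda=\lambda_F(p,\W)$ and $E=E_F(p,\W)$. The first eigenfunction of $\W$ has the form $U(F^o(x))$, with $U$ decreasing (see \cite{bfk}). We normalize $U(0)=1$ and put $I=\int_\W U(F^o(x))^p\,dx$. The equation and the Pohozaev identity read
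\begin{gather}
\rho^{N-1}|U'(\rho)|^{p-1}=\Lambda\int_0^\rho U^{p-1}r^{N-1}dr,\label{ode}\\
\Lambda I=N\kappa_N\int_0^1|U'|^p\rho^{N-1}d\rho=\frac{N\kappa_N}{p'}|U'(1)|^p.\label{poho}
\end{gather}
We define
\[
X(\rho)=\frac{|U'(\rho)|}{(\rho/N)^{p'-1}},\qquad
Y(\rho)=\int_0^\rho U^{p-2}|U'|\,r^Ndr,\qquad
m(\rho)=\frac{p\kappa_N}{I}|U'(\rho)|\,Y(\rho).
\]
By \eqref{ode}, $X(\rho)^{p-1}/\Lambda$ is the mean of $U^{p-1}$ over $\rho\W$. Thus $X$ is continuous on $[0,1]$, and
\[
X(1)=E\,X(0),\qquad (X^{p-1})'=-(p-1)N\Lambda\rho^{-N-1}Y .
\]
It follows that $\rho^{-n}|U'|Y=-N^{-p'}\Lambda^{-1}X^{p-1}X'$. Using Fubini's theorem for the first integral and \eqref{poho} for the second, we get
\begin{equation}\label{moments}
\int_0^1m\,d\rho=\frac{p\kappa_N}{I}\int_0^1U^{p-1}|U'|\rho^Nd\rho=1,
\qquad
\int_0^1\rho^{-n}m\,d\rho=\frac{p'}N\big(E^{-p}-1\big).
\end{equation}

\subsection{The Euclidean case}

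Here, and in Sections 4 and 5, $p=2$ and $F=|\cdot|$. We write $B_r$ for the ball of radius $r$ centred at the origin, and $\omega=|B|$. It is convenient to rescale the torsion function:
\[
s_\Omega=2Nv_\Omega,\qquad S(\Omega)=\int|\nabla s_\Omega|^2dx=2N\int s_\Omega\,dx=4N^2T(\Omega).
\]
Then $s_B=(1-|x|^2)_+$ and $S(B)=\frac{4N\omega}{N+2}\in[2\omega,4\omega]$. We recall that $\Delta s_\Omega\ge-2N$ in $\R^N$, in the sense of distributions.

For $d\ge N$, let $U_d$ be the regular solution of $U_d''+\frac{d-1}\rho U_d'+\Lambda U_d=0$ with $U_d(0)=1$, so that $U=U_N$. If $j_{d,k}$ are the positive zeros of the Bessel function $J_{d/2-1}$, then (see \cite[Ch.~XV]{wa})
\begin{equation}\label{bessel}
U_d(\rho)=\prod_{k\ge1}\Big(1-\frac{\Lambda\rho^2}{j_{d,k}^2}\Big),\qquad
\sum_{k\ge1}\frac1{j_{d,k}^2}=\frac1{2d},\qquad
U_d'=-\frac{\Lambda}{d}\,\rho\,U_{d+2},
\end{equation}
and $j_{d,1}^2\ge j_{N,1}^2=\Lambda\ge(\frac N2-1)^2$. So on $[0,1]$ the function $U_d$ is decreasing and $0\le U_d\le e^{-\Lambda\rho^2/(2d)}$. The test function $s_B$ gives $\Lambda\le N(N+4)/2$.

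We define two smooth functions on $[0,1]$ by
\[
g(1-\rho^2)=U(\rho),\qquad \phi(t)=g(t)/t .
\]
Thus $g(s_B)$ is the first eigenfunction of $B$, and
\begin{gather}
2Ng'=\Lambda g+4(1-t)g'',\label{geq}\\
g'(1-\rho^2)=\frac{\Lambda}{2N}U_{N+2}(\rho),\qquad g''(1-\rho^2)=\frac{\Lambda^2}{4N(N+2)}U_{N+4}(\rho).\notag
\end{gather}
Hence $g$ is increasing and convex, with $g(0)=0$ and $g(1)=1$. Consequently $\phi$ is increasing and $0<\phi\le\min\{1,g'\}$.

Since $|U'(1)|=\Lambda E/N$ and $M_{v_B}=\frac1{2N}$, formulas \eqref{qN} and \eqref{poho} give
\begin{equation}\label{qN2}
q_N=\frac{8}{(N+2)\,U'(1)^2}=\frac{S(B)}{\Lambda I},\qquad \bar q=\Big(\frac{\Lambda}{2N}\Big)^2q_N .
\end{equation}
We have $q_N>1$, because $\Lambda I<\Lambda\int g(s_B)s_B\,dx=2N\int g(s_B)\,dx\le S(B)$.

\begin{lem}\label{large}
For $N$ large enough we have $\Lambda\le N^2$ and
\begin{gather}
g'(t)\le\frac N2e^{-N(1-t)/10},\qquad g''(t)\le\frac{N^2}4e^{-N(1-t)/10},\label{gdecay}\\
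m(\rho)\le N^3q_N\,\rho^{N+3}e^{-N\rho^2/10},\label{mdecay}\\
I\ge4^{-N}\omega,\qquad N^{-3}e^{N/10}\le q_N\le4^N.\label{size}
\end{gather}
\end{lem}

\begin{proof}
For large $N$ we have $\frac{N(N+4)}5\le\Lambda\le N^2$, and \eqref{gdecay} follows. Hence $|U'|\le N\rho e^{-N\rho^2/10}$ and $Y\le\rho^{N+2}$. Together with $2\omega/I\le\Lambda q_N$, this gives \eqref{mdecay}. Integrating \eqref{mdecay} we get the lower bound for $q_N$. Finally, \eqref{bessel} and the inequality $1-x\ge e^{-2x}$ on $[0,\frac14]$ show that $U\ge e^{-N/4}$ on $[0,\frac12]$. So $I\ge2^{-N}e^{-N/2}\omega\ge4^{-N}\omega$, and then $q_N\le4^N$ by \eqref{qN2}.
\end{proof}

\section{Anisotropic reverse Kohler-Jobin inequality}

As in Kohler-Jobin's rearrangement \cite{kj,br}, we label level sets by their torsional rigidity. We use this device in the opposite direction, carrying the eigenfunction of $\W$ onto the level sets of $v_\Omega$.

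\begin{prop}\label{transplant}
Let $\Omega$ be a bounded open set with $|\Omega|=\kappa_N$, and let $\delta=\delta(\Omega)$. Then
\begin{equation}\label{trans}
\frac1{p-1}\log\frac{\lambda_F(p,\Omega)}{\Lambda}\le\log\frac1{1-\delta}+\frac Nn\int_0^1\log\big(1+\delta(\rho^{-n}-1)\big)\,m(\rho)\,d\rho .
\end{equation}
\end{prop}

\begin{proof}
Let $v=v_\Omega$ and $M=\sup v$. Define $\rho(t)$ by $\int_t^M\mu=T_F(p,\Omega)\,\rho(t)^n$. This is a decreasing homeomorphism of $[0,M]$ onto $[0,1]$, locally bi-Lipschitz on $[0,M)$, and
\begin{equation}\label{change}
\mu\,dt=-(1-\delta)\,\kappa_N\,\rho^N(\rho/N)^{p'-1}d\rho .
\end{equation}
The second inequality in \eqref{talenti} reads $(1-\delta)(1-\rho^n)\le1-r^n$, that is
\begin{equation}\label{mubound}
\mu\le\kappa_N\rho^Nk(\rho),\qquad k(\rho):=\big(1+\delta(\rho^{-n}-1)\big)^{N/n}.
\end{equation}
We use the test function $\gamma(v)$, where $\gamma(0)=0$ and $\gamma'(t)=X(\rho(t))$. By \eqref{level}, \eqref{change} and \eqref{poho},
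\[
\int_\Omega F(\nabla\gamma(v))^pdx=\int_0^MX(\rho(t))^p\mu\,dt=(1-\delta)\Lambda I .
\]
By \eqref{change}, \eqref{mubound} and Jensen's inequality, for $\rho=\rho(t)\in(0,1)$,
\[
\gamma(t)\ge(1-\delta)\int_\rho^1\frac{|U'|}{k}\ge(1-\delta)\,U(\rho)\,e^{-L(\rho)},
\qquad L(\rho):=\frac1{U(\rho)}\int_\rho^1|U'|\log k .
\]
The measure $p\kappa_NI^{-1}U^{p-1}|U'|\rho^Nd\rho$ has mass one. By Fubini's theorem, the mean of $L$ with respect to it is $\int_0^1m\log k$. A second application of Jensen's inequality gives
\begin{align*}
\int_\Omega\gamma(v)^pdx=p\int_0^M\gamma^{p-1}\gamma'\mu\,dt
&\ge(1-\delta)^p\,p\kappa_N\int_0^1e^{-(p-1)L}\,U^{p-1}|U'|\rho^Nd\rho\\
&\ge(1-\delta)^p\,I\exp\Big(-(p-1)\int_0^1m\log k\,d\rho\Big).
\end{align*}
Taking the quotient we obtain \eqref{trans}.
\end{proof}

\begin{thm}\label{aniso}
Let $N\ge2$ and $1<p<+\infty$. Inequality \eqref{anisoi} holds for every bounded open set $\Omega$ with $|\Omega|=|\W|$, and it is strict if $\delta(\Omega)>0$.
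\end{thm}

\begin{proof}
In \eqref{trans} we use $\log(1+x)\le x$, and then $\delta\le\log\frac1{1-\delta}$, which is strict for $\delta>0$. By \eqref{moments},
\[
\log\frac{\lambda_F(p,\Omega)}\Lambda\le(p-1)\Big[1+\frac{p'(E^{-p}-1)-N}{n}\Big]\log\frac1{1-\delta}=\bar q\,\log\frac1{1-\delta}.\qedhere
\]
\end{proof}

\section{The $\mathcal P$-function}

Let $G$ be a bounded open set with $|G|=\omega$. We put
\[
w=s_G,\qquad D=S(B)-S(G),\qquad \nu(t)=|\{s_B>t\}|-|\{w>t\}| .
\]
By \eqref{talenti}, $0\le w\le1$ and $\nu\ge0$. For $\Theta\in C^1([0,1])$ with $\Theta(0)=0$ we have
\begin{equation}\label{layer}
\int\big(\Theta(s_B)-\Theta(w)\big)dx=\int_0^1\Theta'\nu\,dt,\qquad\text{and in particular}\qquad 2N\int_0^1\nu\,dt=D .
\end{equation}
In $G$ we consider the functions
\[
\PP=\tfrac14|\nabla w|^2+w-1,\qquad \beta=|\nabla w|-2\sqrt{1-w}.
\]
The first is Weinberger's $\mathcal P$-function \cite{we}, normalized so that it vanishes when $G=B$. They are related by
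\begin{equation}\label{Pbeta}
\PP=\tfrac14\beta\,\big(|\nabla w|+2\sqrt{1-w}\big),\qquad |\PP|\le|\beta|+\tfrac14\beta^2 .
\end{equation}
Since nothing is assumed on $\partial G$, no pointwise bound for $\PP$ is available. We use the following integral bound in its place.

\begin{lem}\label{Plem}
We have
\begin{equation}\label{betaest}
\int_G\beta^2dx\le2D .
\end{equation}
Moreover, if $\delta(G)>0$, a translate of $G$ satisfies $|G\triangle B|\le CN^{16}\delta(G)^{1/3}\omega$, where $C$ is an absolute constant.
\end{lem}

\begin{proof}
Let $G_t=\{w>t\}$, and let $d(t)=P(G_t)-N\omega^{1/N}|G_t|^{1-1/N}\ge0$ be its isoperimetric deficit. Expanding the square and using the coarea formula,
\[
\int_G\beta^2dx=S(G)+\Big(S(B)+\frac2ND\Big)-4\int_0^1\sqrt{1-t}\,P(G_t)\,dt .
\]
The inequality $\nu\ge0$ means that $\omega^{1/N}\sqrt{1-t}\ge|G_t|^{1/N}$. Since $4N\int_0^1|G_t|\,dt=2S(G)$, we obtain
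\begin{equation}\label{betafull}
\int_G\beta^2dx+4\int_0^1\sqrt{1-t}\,d(t)\,dt\le\Big(1+\frac2N\Big)D\le2D .
\end{equation}

For the second claim we select a level set, as in \cite{hn}. By the quantitative isoperimetric inequality of \cite{fmp}, if $|G_t|>0$ there is a ball $B^t$ with $|B^t|=|G_t|$ and
\[
d(t)\ge\frac{c}{N^{17}}\;N\omega^{1/N}|G_t|^{1-1/N}\Big(\frac{|G_t\triangle B^t|}{|G_t|}\Big)^2,
\]
where $c>0$ is absolute. We put $B^t=\emptyset$ if $|G_t|=0$. With $\delta=\delta(G)$, \eqref{betafull} and \eqref{layer} give
\[
\int_0^1\Big(\frac{|G_t\triangle B^t|^2}{\omega^2}+\frac{\nu(t)}\omega\Big)dt\le CN^{16}\delta .
\]
So the integrand is at most $CN^{16}\delta^{2/3}$ at some $t\in(0,\delta^{1/3})$. Translate $G$ so that $B^t\subset B$. Then
\[
|G\triangle B|\le|G_t\triangle B^t|+2(\omega-|G_t|)\le|G_t\triangle B^t|+2\nu(t)+Nt\omega ,
\]
and the claim follows.
\end{proof}

Next we consider an open subset $\Omega\subset G$, and we put
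\[
z=w-s_\Omega\ge0,\qquad Z=S(G)-S(\Omega)=2N\int z\,dx=\int|\nabla z|^2dx,\qquad \eps=|G\setminus\Omega| .
\]
It is known that $Z$ controls the difference between the eigenvalues of $\Omega$ and $G$ (see \cite{bu}). We need an estimate of this kind with the exact constant, and we obtain it from Picone's identity.

\begin{prop}\label{test}
Let $\varphi=\phi(w)s_\Omega$ and $K=2\Lambda gg'-2N(g')^2$. Then
\begin{gather}
\big(\lambda(\Omega)-\Lambda\big)\int\varphi^2dx\le Z-2N\int z^2dx+\int_0^1K\nu\,dt+8\int_Gg''(w)\,|\PP|\,z\,dx,\label{num}\\
\int\varphi^2dx\ge I-D-2\int\phi(w)g(w)\,z\,dx.\label{den}
\end{gather}
\end{prop}

\begin{proof}
We write $s=s_\Omega$ and $\mathcal R(f)=\int(|\nabla f|^2-\Lambda f^2)\,dx$. In $G$ let $\xi=s/w\in[0,1]$. The functions $w\xi^2=s^2/w$ and $g(w)\xi^2=\phi(w)s^2/w$ have square integrable gradients and lie between $0$ and $w$. So they belong to $H^1_0(G)\cap L^\infty$. Also $\varphi=g(w)\xi\in H_0^1(\Omega)$, hence the left-hand side of \eqref{num} is at most $\mathcal R(\varphi)$.

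We use twice the identity $|\nabla(f\xi)|^2=f^2|\nabla\xi|^2+\nabla f\cdot\nabla(f\xi^2)$. With $f=w$ it gives
\[
\int_Gw^2|\nabla\xi|^2dx=2N\int_G\Big(s-\frac{s^2}w\Big)dx=2N\int_G\Big(z-\frac{z^2}w\Big)dx\le Z-2N\int z^2dx .
\]
By \eqref{geq} we have $-\Delta g(w)=\Lambda g(w)-4g''(w)\PP$ in $G$. So the choice $f=g(w)$ gives
\begin{align*}
\mathcal R(\varphi)&=\int_Gg(w)^2|\nabla\xi|^2dx-4\int_Gg(w)g''(w)\PP\,\xi^2dx\\
&=\int_Gg(w)^2|\nabla\xi|^2dx+\mathcal R(g(w))+4\int_Gg(w)g''(w)\PP\,(1-\xi^2)\,dx .
\end{align*}
Here $g(w)\le w$, and therefore $g(w)(1-\xi^2)\le2z$. By \eqref{level}, $\mathcal R(g(w))=-\int_0^1K(t)\,|\{w>t\}|\,dt$. The same expression vanishes for $G=B$, so $\mathcal R(g(w))=\int_0^1K\nu\,dt$. This proves \eqref{num}.

Finally, $\varphi=g(w)-\phi(w)z$. Since $2gg'\le\Lambda/N\le2N$, formula \eqref{layer} gives $\int g(w)^2dx\ge I-D$, and \eqref{den} follows.
\end{proof}

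We now construct $G$ by filling the holes of a set with small deficit. The dependence of the constants on $N$ is important.

\begin{prop}\label{fill}
Let $0<\tau\le\frac1{20}$, $R=1-3\tau$ and $R_1=1-5\tau$. There is $C_\tau>1$, depending only on $\tau$, with the following property. Let $\Omega_0$ be a bounded open set with $|\Omega_0|=\omega$ and $\delta=\delta(\Omega_0)>0$, and assume that
\[
\eta:=C_\tau^N\delta^{1/3}\le1 .
\]
Then there are a homothetic copy $\Omega$ of $\Omega_0$ and a bounded open set $G\supset\Omega\cup\overline{B_R}$, with $|G|=\omega$, such that the following statements hold. Here $h=w-s_B$, which is harmonic in $B_R$.
\begin{enumerate}
\item[(i)] $\nabla h(0)=0$, $|h|+|\nabla h|\le\eta$ in $B_R$, and $w\le1-R_1^2$ outside $B_R$.
\item[(ii)] $\eps\le\eta\omega/2$ and $\eps\le\tau^{-2}\int z^2dx+8\tau^2D$.
\item[(iii)] $\int_{B_R}h^2dx\le32D$. Moreover $|h(0)|$ and $\sup_{B_{1/2}}\PP^2$ are at most $C_1^ND/\omega$, where $C_1\ge2$ is an absolute constant.
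\item[(iv)] $\Lambda\le\lambda(\Omega_0)\le\lambda(\Omega)$, $D+Z>0$, and $S(B)\log\frac1{1-\delta}\ge D+Z-8\eps$.
\end{enumerate}
\end{prop}

\begin{proof}
We call a quantity \emph{small} if it is at most $c^N\delta^{1/3}$, with $c$ depending only on $\tau$. Finitely many small quantities occur below, and we choose $C_\tau$ so that each of them is at most $\tau^2\eta/N$.

\emph{Step 1: construction of $G$.} By Lemma \ref{Plem} we may assume that $|\Omega_0\triangle B|\le\alpha\omega$, where $\alpha\ge\delta$ is small. Define $\theta$ by $|\Omega_0\cup B_{1-\tau}|=\theta^N\omega$, so that $1\le\theta^N\le1+\alpha$, and set
\[
\Omega=\theta^{-1}\Omega_0,\qquad G=\theta^{-1}(\Omega_0\cup B_{1-\tau}).
\]
Then $B_{1-2\tau}\subset G$ and $G\setminus\Omega\subset B_{1-\tau}$. Both $\eps$ and $|G\setminus B|$ are at most $\alpha\omega$, which gives the first part of (ii). By scaling and by the Saint-Venant inequality,
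\[
\int w\,dx\ge\int s_\Omega\,dx\ge(1-3\alpha)\int s_B\,dx,\qquad \int s_{G\cup B}\,dx\le(1+3\alpha)\int s_B\,dx .
\]
As $w$ and $s_B$ both lie below $s_{G\cup B}$, we deduce that $\|w-s_B\|_1\le9\alpha\omega$.

Let $\bar w(x)$ be the mean of $w$ on $x+B_{\tau^2}$. The function $s_B$ is $2$-Lipschitz and $9\alpha\tau^{-2N}$ is small. Using also $\Delta w\ge-2N$, we obtain
\begin{equation}\label{mean}
|\bar w-s_B|\le3\tau^2,\qquad w\le\bar w+\tau^4\le s_B+4\tau^2 .
\end{equation}

\emph{Step 2: the added volume.} Extend $\beta$ by zero, so that $|\nabla w|\le2+|\beta|$ a.e.\ in $\R^N$. Integrating along segments we find, for a.e.\ $x$,
\[
\bar w(x)-w(x)\le\tau^2\big(2+b(x)\big),\qquad b(x):=\frac1{|B_{\tau^2}|}\int_0^1\!\!\int_{B_{\tau^2}}|\beta(x+\sigma y)|\,dy\,d\sigma .
\]
By Minkowski's inequality and \eqref{betaest}, $\int b^2dx\le2D$. On the set $A=B_{1-\tau}\cap\{w<\tau\}$ we have $\bar w-w\ge\tau-4\tau^2$ by \eqref{mean}, hence $b\ge\frac1{2\tau}$. Thus $|A|\le8\tau^2D$. On $(G\setminus\Omega)\setminus A$ we have $z=w\ge\tau$ a.e. This completes the proof of (ii).

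\emph{Step 3: choice of the origin.} The function $h_*=w-s_B$ is harmonic in $B_{1-2\tau}$. By Step 1 and the interior estimates for harmonic functions, $|h_*|+|\nabla h_*|$ is small in $B_{1-5\tau/2}$. By Brouwer's theorem there is a point $x_1$ with $x_1=\frac12\nabla h_*(x_1)$, and $|x_1|$ is small. We translate $\Omega$ and $G$ by $-x_1$, which does not affect (ii). Near $\overline{B_R}$ we now have
\[
h(x)=h_*(x+x_1)-2x\cdot x_1-|x_1|^2 .
\]
So $\nabla h(0)=0$, and $|h|+|\nabla h|$ is small in $B_R$. By \eqref{mean}, outside $B_R$ we have $w\le1-R^2+6\tau^2\le1-R_1^2$. This proves (i).

\emph{Step 4: linear estimates for $h$.} In $B_R$ we have
\begin{equation}\label{Ph}
\PP=h-x\cdot\nabla h+\tfrac14|\nabla h|^2 .
\end{equation}
Write $h=\sum_{k\ne1}h_k$, where $h_k$ is a homogeneous harmonic polynomial of degree $k$. The $h_k$ are orthogonal in $L^2(B_R)$, and so are their gradients. With norms in $L^2(B_R)$,
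\[
\|\nabla h_k\|^2=\frac{k(2k+N)}{R^2}\|h_k\|^2,\qquad H^2:=\|h-x\cdot\nabla h\|^2=\sum_{k\ne1}(k-1)^2\|h_k\|^2 .
\]
Hence $\|h\|\le H$ and $\|\nabla h\|\le R^{-1}\sqrt{2(N+4)}\,H\le3NH$. Since $|\nabla h|\le\frac1{2N}$ in $B_R$, \eqref{Ph} gives $H\le\|\PP\|+H/2$. By \eqref{Pbeta} we have $|\PP|\le2|\beta|$ in $B_R$. Therefore $\|h\|^2\le H^2\le32D$, by \eqref{betaest}. The bound for $\PP$ in $B_{1/2}$ follows from \eqref{Ph} and the interior estimates on balls of radius $\frac14$.

It remains to estimate $h(0)=w(0)-1\le0$. Let $\Theta(t)=(t-1+R_1^2)_+^2$. By (i), both $\Theta(w)$ and $\Theta(s_B)$ vanish outside $B_R$, while $\Theta(w)\le\Theta(s_B)+\Theta'(s_B)h+h^2$. Using the mean value property and \eqref{layer}, we get
\[
-h(0)\int\Theta'(s_B)\,dx\le\int_0^1\Theta'\nu\,dt+\int_{B_R}h^2dx\le33D .
\]
Since $\int\Theta'(s_B)\,dx=\frac{4\omega}{N+2}R_1^{N+2}$ and $R_1\ge\frac34$, (iii) is proved.

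\emph{Step 5: scaling.} We have $|\Omega|=\omega-\eps$, so the first claim in (iv) follows from scaling and the Faber--Krahn inequality. If $D+Z=0$, then $\eps=0$ by (ii), and so $\delta=0$, which is excluded. Finally, as $\eps\le\omega/2$,
\[
\log\frac1{1-\delta}=\log\frac{S(B)}{S(\Omega)}+\frac{N+2}N\log\Big(1-\frac\eps\omega\Big)\ge\frac{D+Z}{S(B)}-\frac{2(N+2)\eps}{N\omega}=\frac{D+Z-8\eps}{S(B)} .\qedhere
\]
\end{proof}

\section{Applications}

We now combine Propositions \ref{test} and \ref{fill} in two ways. First we let $N\to\infty$ with $\tau$ fixed. Then we let $\delta\to0$ with $N$ fixed.

\subsection{The sharp inequality in high dimensions}

\begin{thm}\label{main}
There is $N_0$ such that, for every $N\ge N_0$ and every bounded open set $\Omega_0\subset\R^N$ with $|\Omega_0|=|B|$,
\[
\lambda(\Omega_0)\,T(\Omega_0)^{q_N}\le\lambda(B)\,T(B)^{q_N}.
\]
Equality holds only if $\Omega_0$ is a ball, up to a negligible set.
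\end{thm}

\begin{proof}
Let $\delta=\delta(\Omega_0)$. If $\delta=0$, the inequality follows from Theorem \ref{aniso}. For $\delta>0$ we have to show that
\begin{equation}\label{goal}
\log\frac{\lambda(\Omega_0)}\Lambda<q_N\log\frac1{1-\delta}.
\end{equation}
We fix $\tau=\frac1{20}$ and $C_0=(2C_\tau)^3\ge8$. In this proof, $o(1)$ denotes quantities that tend to zero as $N\to\infty$, uniformly in $\Omega_0$.

\medskip
\emph{Case 1: $\delta\ge C_0^{-N}$.} Let $r_0=\frac1{4C_0}$. We use $\log(1+x)\le\sqrt x$ for $\rho<r_0$, and $\log(1+x)\le x$ for $\rho\ge r_0$. By \eqref{mdecay},
\begin{align*}
\int_0^1\log\big(1+\delta\rho^{-N-2}\big)\,m\,d\rho
&\le N^3q_N\big(\sqrt\delta\,r_0^{N/2}+\delta e^{-Nr_0^2/10}\big)\\
&\le N^3\big(2^{-N}+e^{-Nr_0^2/10}\big)\,q_N\,\delta .
\end{align*}
By Proposition \ref{transplant}, the left-hand side of \eqref{goal} is at most $(1+o(1)q_N)\log\frac1{1-\delta}$. Since $q_N\to\infty$, \eqref{goal} holds for large $N$.

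\medskip
\emph{Case 2: $\delta<C_0^{-N}$.} Proposition \ref{fill} applies, with $\eta\le2^{-N}$. Write $\lambda(\Omega)=\Lambda(1+a)$, where $a\ge0$. By Theorem \ref{aniso},
\[
1+a\le(1-\eps/\omega)^{-2/N}(1-\delta)^{-\bar q}.
\]
Here $\eps/\omega\le2^{-N}$, and $\bar q\,\delta\le N^22^{-N}$ by \eqref{qN2} and \eqref{size}. So $a\Lambda=o(1)$.

We set $r=\frac1{4C_1}\le\frac18$ and estimate the last two terms of \eqref{num}. With $t_0=1-r^2$, the mean value property and (iii) give
\[
\int_{t_0}^1\nu\,dt=\int(s_B-t_0)_+dx-\int(w-t_0)_+dx\le-\int_{B_r}h\,dx=|h(0)|\,r^N\omega\le4^{-N}D .
\]
By \eqref{gdecay} we have $K(t)\le N^3e^{-N(1-t)/10}$. Hence
\begin{equation}\label{e1}
\int_0^1K\nu\,dt\le N^3\big(4^{-N}+e^{-Nr^2/10}\big)D=o(1)\,D .
\end{equation}

In $B_{2r}$ we have $8g''(w)|\PP|z\le z^2+N^4\PP^2$, and $\int_{B_{2r}}\PP^2dx\le2^{-N}D$ by (iii). Outside $B_{2r}$, (i) gives $w\le t_0$ for large $N$, so that $g''(w)=o(1)$ there. Moreover $|\PP|z\le\beta^2+z^2$, by \eqref{Pbeta} and $z\le1$. Using \eqref{betaest}, for large $N$ we get
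\begin{equation}\label{e2}
8\int_Gg''(w)\,|\PP|\,z\,dx\le o(1)\,D+2\int z^2dx .
\end{equation}

We turn to \eqref{den}. The function $(\phi g)^2$ is increasing, and $\phi\le\min\{1,g'\}$. So \eqref{layer}, \eqref{gdecay} and \eqref{size} give
\[
\int(\phi g)^2(w)\,dx\le\int(\phi g)^2(s_B)\,dx\le r^N\omega+N^2e^{-Nr^2/5}I\le\frac I{4\Lambda}
\]
for large $N$. We multiply \eqref{den} by $a\Lambda$ and use $2a\Lambda\phi gz\le z^2+a^2\Lambda^2(\phi g)^2$. This yields
\begin{equation}\label{e3}
a\Lambda\int\varphi^2dx\ge\Lambda I\Big(a-\frac{a^2}4\Big)-o(1)\,D-\int z^2dx .
\end{equation}
For $0\le a\le\frac34$ we have $\log(1+a)\le a-\frac{a^2}4$. Inserting \eqref{e1}, \eqref{e2} and \eqref{e3} in \eqref{num}, we obtain
\[
\Lambda I\log(1+a)\le Z+o(1)\,D-(2N-3)\int z^2dx .
\]
By (ii), $8\eps\le3200\int z^2dx+\frac4{25}D$. Hence, for large $N$,
\[
\Lambda I\log(1+a)\le(D+Z-8\eps)-\frac D2-\int z^2dx<S(B)\log\frac1{1-\delta},
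\]
where the last step uses (iv). Since $\lambda(\Omega_0)\le\Lambda(1+a)$ and $S(B)=q_N\Lambda I$, this proves \eqref{goal}.
\end{proof}

\subsection{Sets close to the ball, and optimality}

\begin{thm}\label{local}
Let $N\ge2$ and $q>q_N$. There is $\delta_0>0$ such that
\[
\lambda(\Omega_0)\,T(\Omega_0)^q<\lambda(B)\,T(B)^q
\]
for every bounded open set $\Omega_0$ with $|\Omega_0|=|B|$ and $0<\delta(\Omega_0)\le\delta_0$.
\end{thm}

\begin{proof}
Now $N$ is fixed, and $C$ denotes constants that depend only on $N$. We fix a small $\tau$ and apply Proposition \ref{fill}. The symbol $o(\cdot)$ refers to $\delta=\delta(\Omega_0)\to0$. In this limit $\eta$, $\eps$, $D$ and $Z$ tend to zero. We first claim that
\begin{equation}\label{claim}
\int_0^1K\nu\,dt\le D+o(D).
\end{equation}
The equation for $U$ gives
\[
\Xi_0(\rho):=\int_0^\rho\big(K(1-r^2)-2N\big)r^{N-1}dr=\frac{\rho^N}2\Big(\frac{U'(\rho)^2}{\rho^2}-4\Big).
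\]
As $|U'|/\rho$ is decreasing, $\Xi_0$ changes sign at most once, from positive to negative. Moreover
\[
2N\omega\int_0^1\rho\,\Xi_0\,d\rho=\Lambda I-S(B)<0 .
\]
Therefore $\Xi_0(1)<0$. We also have $\Xi_0'(1)=K(0)-2N<0$.

Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $[0,1-6\tau]$ and $\chi=0$ on $[R_1,1]$, and put $\Xi=\chi\Xi_0$. If $\tau$ is small, then $\Xi_0$ and $\Xi_0'$ are negative on $[1-6\tau,1]$, so that $\Xi'\ge\Xi_0'$, and moreover $\int_0^1\rho\,\Xi\,d\rho<0$. Because of the single change of sign, the last inequality implies
\begin{equation}\label{modes}
\int_0^1\rho^{2k-3}\,\Xi\,d\rho\le0\qquad\text{for all }k\ge2 .
\end{equation}
Define a smooth function $\Theta$ on $[0,1]$ by $\Theta(0)=0$ and $\Theta'(1-\rho^2)=\rho^{1-N}\Xi'(\rho)$. Then
\[
\Theta'\ge K-2N,\qquad \Theta=0\ \text{ on }[0,1-R_1^2],\qquad \int\Theta'(s_B)\,dx=0 .
\]
By the mean value property, $\int_{B_R}\Theta'(s_B)h\,dx=0$ as well. So \eqref{layer}, Taylor's formula, (i) and (iii) give
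\[
\int_0^1K\nu\,dt-D\le\int_{B_R}\big(\Theta(s_B)-\Theta(w)\big)dx=-\frac12\sum_{k\ne1}\int_{B_R}\Theta''(s_B)\,h_k^2\,dx+o(D).
\]
The term with $k=0$ is $O(D^2)$ by (iii). For $k\ge2$, two integrations by parts and \eqref{modes} show that
\[
\int_0^1\Theta''(1-\rho^2)\,\rho^{2k+N-1}d\rho=-(k-1)(2k+N-2)\int_0^1\rho^{2k-3}\,\Xi\,d\rho\ge0 .
\]
This proves \eqref{claim}.

Next, Nash's inequality $\|z\|_2^{2+4/N}\le C\|\nabla z\|_2^2\|z\|_1^{4/N}$ gives $\int z^2dx=o(Z)$. In $B_R$ we have $|\PP|\le2\eta$ by \eqref{Ph}, while outside $B_R$ we have $z\le w\le10\tau$. By \eqref{Pbeta} and \eqref{betaest},
\[
\int_G|\PP|\,z\,dx\le\eta Z+\sqrt{2D}\,\|z\|_2+5\tau D\le\big(5\tau+o(1)\big)(D+Z).
\]
Proposition \ref{test} and \eqref{claim} now yield
\[
\big(\lambda(\Omega_0)-\Lambda\big)\,I\le\big(1+C\tau+o(1)\big)(D+Z).
\]
On the other hand, (ii) and (iv) give
\[
S(B)\log\frac1{1-\delta}\ge\big(1-64\tau^2-o(1)\big)(D+Z).
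\]
Therefore
\[
\log\frac{\lambda(\Omega_0)}\Lambda\le\frac{\lambda(\Omega_0)}\Lambda-1\le q_N\Big(\frac{1+C\tau}{1-64\tau^2}+o(1)\Big)\log\frac1{1-\delta}.
\]
We conclude by choosing first $\tau$ and then $\delta_0$ small enough.
\end{proof}

It remains to show that $q_N$ cannot be improved. The computation is the classical one for a small hole (see \cite{oz}), and we include it for completeness.

\begin{thm}\label{optimal}
For every $N\ge2$, formula \eqref{slopei} holds. In particular, if $q<q_N$, the ball does not maximize $\lambda T^q$ among open sets of given measure. If $N\ge N_0$, the ball is a maximizer if and only if $q\ge q_N$.
\end{thm}

\begin{proof}
By Theorem \ref{local}, the left-hand side of \eqref{slopei} is at most $q_N$. For the converse, let $A_\sigma=B\setminus\overline{B_\sigma}$ with $\sigma\to0$. Let $\Gamma$ be the Green function of $B$ with pole at the origin, and let $1/c_\sigma$ be its value on $\partial B_\sigma$. Then $c_\sigma\to0$ and $\sigma^N=o(c_\sigma)$.

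In $A_\sigma$ we have $s_{A_\sigma}=s_B-(1-\sigma^2)c_\sigma\Gamma$. Since $2N\int\Gamma\,dx=s_B(0)=1$,
\[
S(B)-S(A_\sigma)=(1+o(1))\,c_\sigma .
\]
Let $u(x)=U(|x|)$, and let $u_\sigma\ge0$ be the first eigenfunction of $A_\sigma$ with $\int u_\sigma^2dx=I$. Points have zero capacity, so $\lambda(A_\sigma)\to\Lambda$ and $u_\sigma\to u$ in $L^2$. The function $u-U(\sigma)c_\sigma\Gamma$ vanishes on $\partial A_\sigma$, and its Laplacian is $-\Lambda u$. Testing it against $u_\sigma$, we find
\[
\big(\lambda(A_\sigma)-\Lambda\big)\int u_\sigma u\,dx=\lambda(A_\sigma)\,U(\sigma)\,c_\sigma\int u_\sigma\Gamma\,dx .
\]
As $\Lambda\int u\,\Gamma\,dx=1$, Fatou's lemma gives $\lambda(A_\sigma)-\Lambda\ge(1+o(1))\,c_\sigma/I$.

Rescaling $A_\sigma$ to measure $\omega$ changes $\lambda$ and $S$ by $O(\sigma^N)=o(c_\sigma)$. Along the rescaled sets, the quotient in \eqref{slopei} is therefore at least $S(B)/(\Lambda I)+o(1)=q_N+o(1)$. This proves \eqref{slopei} and the statement for $q<q_N$. For $q\ge q_N$ and $N\ge N_0$, we combine Theorem \ref{main} with the Saint-Venant inequality.
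\end{proof}

\begin{rem}
By Theorems \ref{aniso} and \ref{optimal}, in every dimension the least exponent for which the ball maximizes $\lambda T^q$ belongs to $[q_N,\bar q]$, and $\bar q/q_N=(\Lambda/2N)^2\le(N+4)^2/16$. For $N=3$ this interval is $[8/5,\,2\pi^4/45]$. We expect Theorem \ref{main} to hold for all $N\ge2$, but this remains open.
\end{rem}

\end{document}
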